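\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\D{{\cal D}}
\def\K{{\cal K}}
\def\ind{\mathop{\rm ind}}
\def\Der{\mathop{\rm Der}}
\def\alg{{\rm alg}}
\newcommand{\stat}[1]{\medskip\noindent{\it #1.}}
\newcommand{\prf}{\medskip\noindent{\em Proof}. }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Expansions of Lie algebras: the number of\\[2mm]
Casimir invariants is the only obstruction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
An expansion reverses a contraction $g\to g_0$ by writing the generators of $g$
as functions of those of $g_0$. We prove that an arbitrary contraction of a
complex reductive Lie algebra admits an expansion if and only if it preserves
the index, that is, the number of independent invariants. The new generators
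are rational in the old ones, in a root of the contraction parameter and in
finitely many algebraic functions of the Casimirs, and they tend to the old
generators in the contraction limit. The same criterion holds when $g$ is itself
an index-preserving contraction of a reductive algebra. If non-central algebraic
extensions and one extra central generator are allowed, it holds for every
algebraic Lie algebra. In particular, the contractions within the family of
quasi-simple orthogonal algebras can all be reversed, in any dimension and rank.
The (3+1) kinematical algebras are discussed as an example.
\end{abstract}

\section{Introduction}

A contraction \cite{IW} replaces a Lie algebra $g$ by a more abelian one $g_0$,
as happens when the speed of light or the radius of the universe becomes
infinite. The opposite process, called expansion or decontraction, tries to
rebuild $g$ from the enveloping algebra of $g_0$. Its prototype is the Gell-Mann
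formula, which produces $so(p+1,q)$ from $iso(p,q)$ by means of a commutator and
the square root of the quadratic Casimir \cite{Hermann,Gilmore}. For Poincar\'e
and de Sitter algebras this has also been expressed as a relation between
algebraic extensions of their enveloping skew fields \cite{BHN}. The formula has
a narrow range of validity \cite{Weimar,SS1}. Substitutes are known for
particular families: Wolf and Boyer treated $so(p,q)$ contracted with respect to
$so(p)\oplus so(q)$ \cite{WB}, and Salom and \v Sija\v cki treated $sl(n)$ and
$su(n)$ contracted with respect to $so(n)$ \cite{SS2}.

Herranz and Santander showed that all quasi-simple or Cayley--Klein (CK)
orthogonal algebras of a given dimension have the same number of Casimirs
\cite{HS}. They pointed out that the relation between the enveloping algebras of
a Lie algebra and of its contractions was not understood in general, and they
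asked for expansions of higher rank. Later they obtained expansions for
kinematical algebras \cite{HS2,HS3}, in one case after a central extension,
while noting the absence of a general theory.

The aim of this paper is to decide which contractions can be reversed. The
answer is that preserving the number of invariants is both necessary and
sufficient. No symmetric pair, grading or other special form of the contraction
is assumed, and $g_0$ need not be algebraic. Section 2 contains the definitions
and the precise statement, theorem 1.

The proof is given in section 3. The main tool is a realization of $g$ by
first-order differential operators with the least possible number of variables;
for reductive algebras this is the realization of Gel'fand and Kirillov
\cite{GK}. The contraction defines a valuation on the coefficients of these
operators, which tells us where, and at what scale, to magnify the underlying
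space. If the index is preserved, the magnified operators converge to a
realization of $g_0$ of the same kind. This step is related to the classical
idea of taking limits of polarizations \cite[\S 1.12]{Dix}. It gives an
expansion in formal power series. These series cannot be truncated without
spoiling the commutation relations, but the change of variables that produces
them can, and this leads to rational or algebraic formulas.

Section 4 applies the result to CK algebras, to In\"on\"u--Wigner contractions
and to the kinematical algebras. The scope of the theorem is discussed in the
concluding remarks.

\section{Contractions and expansions}

Lie algebras are finite-dimensional and complex; real ones are replaced by their
complexifications. Let $g$ have dimension $n$ and structure constants
$c_{ij}^k$. Its {\em index} is
\begin{equation}
\ind g=n-{\rm rank}\,M_g(x),\qquad M_g(x)_{ij}=\sum_k c_{ij}^k x_k ,
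\end{equation}
where the $x_k$ are indeterminates. For an algebraic Lie algebra this is the
number of independent rational invariants of the coadjoint action. We write
$r=\ind g$ and $n-r=2d$.

A {\em contraction} of $g$ is a basis $X_1(t),\dots,X_n(t)$ of $g\otimes\C(t)$
whose structure constants
\begin{equation}
[X_i(t),X_j(t)]=\sum_k c_{ij}^k(t)\,X_k(t)
\end{equation}
are regular at $t=0$. The contracted algebra $g_0$ has a basis $X_1,\dots,X_n$
with constants $c_{ij}^k(0)$. Every degeneration of $g$ arises in this way, by
truncating a formal arc of changes of basis.

Let $D(g)$ be the skew field of fractions of the enveloping algebra $U(g)$. The
usual degree extends to it by $\deg(a^{-1}b)=\deg b-\deg a$. We use the following
notions.

\medskip\noindent
{\bf (1)} An {\em algebraic extension} of $D(g_0)$ is a skew field
$\D\supset D(g_0)$ with an integer-valued degree (the opposite of a valuation)
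which extends that of $D(g_0)$ and satisfies $\deg[a,b]\le\deg a+\deg b-1$. The
fraction field of its associated graded ring is then a Poisson field, the
{\em field of symbols}. We require it to be finite over the field generated by
the symbols of $X_1,\dots,X_n$.

\medskip\noindent
{\bf (2)} A {\em Casimir extension} is an algebraic extension generated by
$D(g_0)$ and finitely many central elements which are algebraic over the center
of $D(g_0)$. Only algebraic functions of the Casimirs are adjoined in this case.

\medskip\noindent
{\bf (3)} An {\em expansion} consists of an algebraic extension $\D$, an integer
$m\ge1$ and series $X'_1,\dots,X'_n\in\D[[t]]$, whose coefficients have degree
at most one, such that
\begin{equation}
X'_k=X_k+O(t),\qquad [X'_i,X'_j]=\sum_k c_{ij}^k(t^m)\,X'_k .
\label{exp}
\end{equation}
The condition on degrees says that the $X'_k$ scale like generators and have a
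classical limit. It is satisfied by the Gell-Mann formula, in which $P'_i-P_i$ is
a constant multiple of $t\,[J^2,P_i]/\sqrt{P^2}$.

\medskip\noindent
{\bf (4)} An expansion is {\em rational} if the $X'_k$ lie in the skew subfield
of $\D((t))$ generated by $\D$ and $t$. It is {\em algebraic} if one also needs
finitely many series in $Z((t))$ which are algebraic over $Z(t)$, where $Z$ is
the center of $\D$.

\stat{Theorem 1} Let $g_0$ be a contraction of $g$, and assume one of the
following:
\begin{itemize}
\item[(A)] $g$ is reductive;
\item[(B)] $g$ is a contraction of a reductive Lie algebra of the same index;
\item[(C)] $g$ is algebraic and has a homogeneous rational invariant of non-zero
degree.
\end{itemize}
Then the contraction admits an expansion if and only if $\ind g_0=\ind g$, and in
that case it admits an algebraic one. In cases (A) and (B) this can be found in a
Casimir extension of $D(g_0)$. In case (A) it can moreover be chosen rational.

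\medskip
For every algebraic Lie algebra $g$, the sum $g\oplus\C$ satisfies (C). Hence the
criterion applies to all algebraic Lie algebras, at the cost of at most one
additional central generator.

\section{The construction of the expansions}

\subsection{The obstruction}

\stat{Proposition 2} If a contraction of any Lie algebra $g$ admits an expansion,
then $\ind g_0=\ind g$.

\prf Let $\K_0$ be the field of symbols of $\D$, and $x_k$ the symbol of $X_k$.
The degree-one parts of the coefficients of $X'_k$ form a series
$x'_k=x_k+O(t)\in\K_0[[t]]$. By (\ref{exp}),
$\{x'_i,x'_j\}=\sum_k c_{ij}^k(t^m)x'_k$. The derivations $\partial/\partial x_j$
extend uniquely to $\K_0$, and the chain rule turns this relation into
\begin{equation}
J\,M_{g_0}(x)\;{}^tJ=\Big(\sum_k c_{ij}^k(t^m)\,x'_k\Big)_{ij},\qquad
J=\Big(\frac{\partial x'_i}{\partial x_j}\Big)={\bf I}+O(t).
\end{equation}
The left side has rank $n-\ind g_0$. The $x'_k$ are algebraically independent
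over $\C((t))$, because their constant terms are independent over $\C$. So the
right side has rank $n-\ind g$. \fin

\subsection{Models by first-order operators}

Let $\C\subset L\subset E$ be finitely generated fields, let $a_1,\dots,a_d$ be a
transcendence basis of $E/L$, and put $\partial_i=\partial/\partial a_i$. With a
central indeterminate $z$, form the ring of differential operators
$E[z]\langle\partial_1,\dots,\partial_d\rangle$, filtered by
$\deg z=\deg\partial_i=1$. We call its skew field of fractions $\D(E/L)$. The
field of symbols is $\K=E(z,p_1,\dots,p_d)$, with $\{p_i,e\}=\partial_ie$ for
$e\in E$ and $\{p_i,p_j\}=0$. None of this depends on the choice of the $a_i$.

A {\em model} of $g$ consists of such fields, with $L$ of transcendence degree
$r-1$ over $\C$, and a Lie homomorphism
\begin{equation}
\rho:g\longrightarrow\Der(E/L)\oplus zE,\qquad \rho(X)=\xi_X+z\varphi_X ,
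\end{equation}
such that the symbols $\sigma(X)=\sum_i\xi_X(a_i)p_i+z\varphi_X$ of a basis of $g$
are algebraically independent. Then $\rho$ embeds $U(g)$ and preserves degrees.
As $\K$ has transcendence degree $r+2d=n$, the skew field $\D(E/L)$ is an
algebraic extension of $D(g)$. Two further properties will be needed:

\noindent $\bullet$ The model is {\em complete} if $D(g)$ and $L(z)$ generate
$\D(E/L)$, and $L(z)$ is finite over $L(z)\cap D(g)$. In this case $\D(E/L)$ is a
Casimir extension.

\noindent $\bullet$ The model is {\em homogeneous} if $E\otimes_LL^\alg$ is the
function field of a homogeneous space $G/H$ over the algebraic closure $L^\alg$,
where $G$ is a connected linear algebraic group defined over $\C$.

\stat{Proposition 3} A reductive Lie algebra has a complete model with
$L(z)=\C(\lambda_1,\dots,\lambda_r)$, $z=\lambda_1$, $E=L(y_1,\dots,y_d)$ and
\begin{equation}
\rho(X)=\sum_j\xi_X^j(y)\frac{\partial}{\partial y_j}
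+\sum_k\lambda_k\,\varphi_X^k(y),
\label{flag}
\end{equation}
where $\xi_X^j$ and $\varphi_X^k$ are complex polynomials. In case (C), $g$ has a
homogeneous model.

\prf For reductive $g$, take the action twisted by a generic weight $\lambda$ on
the big cell of the flag variety. The symbols give the Grothendieck--Springer
map, which sends a Borel subalgebra with a marked element to that element. A
regular semisimple element lies in finitely many Borel subalgebras, and these are
distinguished by $\lambda$. Hence the symbols are independent, and
\begin{equation}
\K\ \mbox{ is generated by }\sigma(g)\mbox{ and }\lambda .
\label{bir}
\end{equation}
By the theorems of Chevalley and Harish-Chandra, $\C(\lambda)$ is finite over
both the classical and the quantum field of Casimirs. Finally, $D(g)$ and
$\lambda$ generate the whole skew field of differential operators; this is the
theorem of Gel'fand and Kirillov \cite{GK}, see also \cite{Conze}.

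In case (C), let $g={\rm Lie}\,G$ with $G$ connected. Dilations are transverse to
generic coadjoint orbits, so there is an irreducible $S\subset g^*$ of dimension
$r-1$ with $G\cdot\C^*S$ dense. Its generic point $\chi$ is a regular linear form.
Hence it has a solvable polarization $b$ over a finite extension $L$ of $\C(S)$
\cite[\S 1.12]{Dix}; thus $b$ is a subalgebra of codimension $d$ with
$\chi([b,b])=0$. The algebraic hull of $b$ has the same derived algebra, so by
maximality $b={\rm Lie}\,B$ for a connected solvable subgroup $B$.

Enlarge $L$ so that $B$ is split. Then $G\to G/B$ has a rational section. In this
trivialization, induction from the character $z\chi|_b$ gives a homomorphism
$\rho$ with $E=L(G/B)$. Its symbols parametrize a dense subset of
$G\cdot(z\chi+b^\perp)$, whose closure contains the orbit of $z\chi$. By the choice
of $S$ they are independent. \fin

\subsection{The limit of a model}

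We shall use twice the following consequence of Hensel's lemma. Let $F\supset\C(t)$
have a $\Z$-valued valuation $v$, trivial on $\C$, with $v(t)=1$ and residue field
$F_0$. Suppose that $u_1,\dots,u_s$ are units which form a transcendence basis of
$F/\C(t)$ and have algebraically independent residues $\bar u_i$. Then the
algebraic closure of $\C(u)$ in the completion of $F$ maps isomorphically onto
$F_0$. This identifies the completion with $F_0((t))$ and $u_i$ with $\bar u_i$.
Moreover, $\partial/\partial u_i$ becomes $\partial/\partial\bar u_i$ acting on
the coefficients, since the two derivations agree on $\C(t,u)$. We refer to this
as the {\em series representation} attached to $u$.

\stat{Proposition 4} Let $(L,E,\rho)$ be a model of $g$, and suppose that
$\ind g_0=\ind g$. After replacing $t$ by a power of $t$ in the contraction, there
are a model $(L_0,E_0,\rho_0)$ of $g_0$ and an embedding
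\begin{equation}
\Phi:\D(E(t)/L(t))\longrightarrow\D_0((t)),\qquad\D_0=\D(E_0/L_0),
\end{equation}
such that the series $\Phi\rho(X_k(t))=\rho_0(X_k)+O(t)$ form an expansion.

\prf {\em Step 1: the valuation.} Put $x_k=\sigma(X_k(t))$. The field $\K(t)$ is
finite over $\C(t,x_1,\dots,x_n)$. On the latter, let $v$ be the order in $t$,
with the $x_k$ regarded as independent of $t$. Extend $v$ to $\K(t)$. By
Abhyankar's lemma the extension becomes unramified after adjoining a root of $t$,
which we rename $t$. So $v$ is $\Z$-valued and $v(t)=1$. Let $R$ be its valuation
ring. The residue field $\K_0$ is finite over $\C(\bar x)$.

The series representation attached to $x$ shows that the derivations
$\partial/\partial x_k$ preserve $R$. Since
$\{x_i,x_j\}=\sum_kc_{ij}^k(t)x_k\in R$, we get $\{R,R\}\subset R$. The bracket
induced on $\K_0$ extends the Lie--Poisson bracket of $g_0$.

\smallskip
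{\em Step 2: the residue fields.} Let $L_0\subset E_0$ be the residue fields of
$L(t)\subset E(t)$. In each step of the tower
$$
\C(t)\subset L(t)\subset E(t)\subset E(t,z)\subset\K(t)
$$
the transcendence degree of the residue extension is at most that of the
extension. Both totals are $n$, so equality holds at each step. Thus $L_0$ has
transcendence degree $r-1$, and $E_0/L_0$ has transcendence degree $d$.

The group $\C^*$ acts on $\K(t)$ by scaling $z$ and the $p_i$, and so it scales
the $x_k$. It permutes the finitely many extensions of $v$ from $\C(t,x)$. Having
no proper subgroup of finite index, it fixes each of them. Put $z_0=t^{-v(z)}z$.
Each term of a polynomial $\sum_je_jz_0^j$ with $e_j\in E(t)$ is a complex linear
combination of its $\C^*$-translates. Hence $v(\sum_je_jz_0^j)=\min_jv(e_j)$. The
residue of $z_0$, which we also call $z_0$, is therefore transcendental over
$E_0$.

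Choose units $b_1,\dots,b_{r-1}\in L(t)$ and $a_1,\dots,a_d\in E(t)$ whose residues
are transcendence bases of $L_0/\C$ and $E_0/L_0$. The series representation
attached to $(b,a)$ is an embedding
\begin{equation}
\iota:E(t)\longrightarrow E_0((t)).
\end{equation}
It maps $L(t)$ to series in $L_0((t))$ which are algebraic over $L_0(t)$. It
carries $\partial_i=\partial/\partial a_i$ to
$\bar\partial_i=\partial/\partial\bar a_i$. We extend it by $\iota(z_0)=z_0$. From
now on $p_i$ is the symbol of this $\partial_i$.

\smallskip
{\em Step 3: the index.} Write $\xi_k=\xi_{X_k(t)}$. The entries
$\xi_k(a_i)=\{x_k,a_i\}$ lie in $E(t)\cap R$. We claim that this $n\times d$
matrix has rank $d$ modulo $t$. The Poisson tensor of $\K_0$ has a kernel of
dimension $\ind g_0=r$. The $r$ independent elements $\bar b_j,z_0$ are central,
so their differentials span this kernel. The $d\bar a_i$ are independent modulo
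these differentials. Therefore their Hamiltonian vector fields are independent,
as claimed. This is the only place where the equality of indices is used.

Some $d\times d$ minor is thus a unit. Solving the corresponding $d$ equations
gives $A_i,h_k\in z_0E(t)$ such that
\begin{equation}
\pi_i=p_i+A_i\in R,\qquad x_k=\sum_i\xi_k(a_i)\,\pi_i+h_k,\qquad h_k\in R .
\label{pi}
\end{equation}
The $A_i$ themselves may have poles. However,
\begin{equation}
\partial_iA_j-\partial_jA_i=\{\pi_i,\pi_j\}\in R .
\label{curv}
\end{equation}

{\em Step 4: removing the poles.} Split $\iota(A_i)=\alpha_i^-+\alpha_i^+$ into
its polar part and its regular part. By (\ref{curv}),
$\bar\partial_i\alpha_j^-=\bar\partial_j\alpha_i^-$. Hence the operators
\begin{equation}
\nabla_i=\bar\partial_i-\alpha_i^-
\end{equation}
commute. Define $\Phi=\iota$ on $E(t)[z_0]$ and $\Phi(\partial_i)=\nabla_i$. This is
a homomorphism on differential operators. It is injective, as the terms of highest
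order show, so it extends to the skew field. By (\ref{pi}),
\begin{equation}
\Phi\rho(X_k(t))=\sum_i\iota(\xi_k(a_i))\,(\bar\partial_i+\alpha_i^+)+\iota(h_k).
\label{formal}
\end{equation}
This series has no pole, and its coefficients lie in $\Der(E_0/L_0)\oplus z_0E_0$.
Its constant term $\rho_0(X_k)$ defines a homomorphism $\rho_0$ of $g_0$.

It remains to check that $\rho_0$ is a model. The field $E_0(z_0,\bar\pi)$ contains
the $n$ independent elements $\bar x_k$. So the $\bar\pi_i$ are independent over
$E_0(z_0)$. It follows that $v$ is the Gauss valuation in the $\pi_i$, and that
\begin{equation}
\K_0=E_0(z_0,\bar\pi_1,\dots,\bar\pi_d).
\label{K0}
\end{equation}
Sending $\bar\pi_i$ to the symbol of $\bar\partial_i+\alpha_i^+(0)$ identifies
$\K_0$ with the field of symbols of $\D_0$. It takes $\bar x_k$ to the symbol of
$\rho_0(X_k)$, so these symbols are independent. \fin

\subsection{Properties inherited by the limit}

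So far $\D_0$ is only known to be an algebraic extension of $D(g_0)$. We keep the
above notation.

\stat{Proposition 5} If the model of $g$ is complete, so is the model of $g_0$. If
$g$ is reductive, with the model (\ref{flag}), then the model of $g_0$ is also
homogeneous, once $L_0$ is replaced by its algebraic closure in $E_0$.

\prf The map $\rho_0$ is injective on $U(g_0)$. By the Poincar\'e--Birkhoff--Witt
theorem, the leading coefficients of the non-zero series in $\Phi(U(g)\otimes\C(t))$
are then exactly the non-zero elements of $U(g_0)$. Let $\Delta$ be the $t$-adic
closure of the set of fractions of such series that have no pole. It is a complete
non-commutative discrete valuation ring, with maximal ideal $t\Delta$ and residue
ring $D(g_0)$.

Put $C=L(z)\cap D(g)$, and let $C_0$ be the residue field of $C(t)$. It is contained
in $D(g_0)$ and has finite index in $L_0(z_0)$, which is the second condition for
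completeness. Let $O\subset\Delta$ be the completed valuation ring of $\iota(C(t))$.
That of $\iota(L(t,z))$ is $L_0(z_0)[[t]]$. It is a finite unramified extension
$O[\theta]$ of $O$, and it is central in $\D_0[[t]]$.

Consider the ring $\Delta'=\Delta[\theta]\subset\D_0[[t]]$. It is a finitely
generated torsion-free $\Delta$-module, hence free and $t$-adically complete. The
ring $\Delta'/t\Delta'$ is a quotient of $D(g_0)\otimes_{C_0}L_0(z_0)$, which is
semisimple because the field extension is separable. Idempotents lift to the
complete ring $\Delta'$, and $\Delta'$ is a domain. So $\Delta'/t\Delta'$ is a skew
field. It therefore embeds in $\D_0$, and its image is the skew field $\D'$
generated by $D(g_0)$ and $L_0(z_0)$.

Consequently $\Delta'[t^{-1}]$ is a skew field, and all its elements have leading
coefficient in $\D'$. By the completeness of the model of $g$, it contains the whole
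image of $\Phi$. Among the leading coefficients of that image are all non-zero
elements of $E_0$ and the operators $\bar\partial_i+\alpha_i^+(0)$. Hence $\D'=\D_0$,
and the first assertion follows.

Now let $g$ be reductive. Apply the same argument to the commutative fields
$\C(t,x)\subset\K(t)$, using (\ref{bir}). It shows that $\K_0$ is generated by the
$\bar x_k$ and $L_0(z_0)$. Replace $L_0$ by its algebraic closure in $E_0$; the model
stays complete. Taking degree zero parts in (\ref{K0}), we obtain
$$
E_0(\bar\pi/z_0)=L_0(w),\qquad w_k=\bar x_k/z_0 .
$$
After extending scalars to $L_0^\alg$, this is the function field of an irreducible
variety $\Omega$ of dimension $2d$ in the dual of $g_0$. The derivations
$\{\bar x_k,\cdot\}$ act on it as the coadjoint vector fields, and they have rank
$2d$. Let $G_0$ be the Zariski closure of the adjoint group of $g_0$. Then $G_0$
preserves $\Omega$ and has a dense orbit in it.

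The subfield $E_0L_0^\alg$ is algebraically closed in the function field of $\Omega$.
So it is the field of first integrals of the distribution tangent to its fibers. This
distribution is invariant under $g_0$, because $\{\bar x_k,E_0\}\subset E_0$. Its
stabilizer in $G_0$ is Zariski closed, and hence is all of $G_0$. Thus $E_0L_0^\alg$
is a $G_0$-stable subfield of the function field of an orbit. Such a subfield is the
function field of $G_0/H$ for a closed subgroup $H$. \fin

\subsection{From power series to algebraic functions}

We need two known facts. First, let $k$ be a field of characteristic zero and
$\hat F=\bigcup_mk((t^{1/m}))$. Then for every linear algebraic $k$-group $\Gamma$ the
map
\begin{equation}
H^1(k,\Gamma)\longrightarrow H^1(\hat F,\Gamma)
\label{flo}
\end{equation}
is bijective \cite{Florence}. Second, reductive subgroups are rigid: if $G$ is a linear
algebraic group over $\C$, each reductive subgroup of $G$ over an algebraically closed
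extension of $\C$ is conjugate to one defined over $\C$ \cite{Margaux}.

\stat{Proposition 6} In the situation of proposition 4, suppose that the model of $g$
is homogeneous. Then there is an algebraic expansion in $\D(E_0L_1/L_1)$, for some
finite extension $L_1$ of $L_0$. For the model (\ref{flag}) there is a rational
expansion in $\D_0$.

\prf Choose a smooth affine variety $Y$ over $L$ with function field $E$ and \'etale
coordinates $y_1,\dots,y_d$, small enough that
$$
\rho(X)=\sum_j\xi_X^j\,\frac{\partial}{\partial y_j}+z\varphi_X,
\qquad \xi_X^j,\varphi_X\in L[Y].
$$
Put $k=E_0L_0^\alg$, and let $\hat F$ be as above. The $\bar\partial_i$ extend to $k$,
and then coefficientwise to $\hat F$. We regard $\hat F$ as an $L$-algebra through
$\iota$, so that $\iota$ itself is a point of $Y(\hat F)$.

Let $\eta:L[Y]\to\hat F$ be any point for which the matrix
$J_{ij}=\bar\partial_i\eta(y_j)$ is invertible. Define
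\begin{equation}
Q_j=\sum_i(J^{-1})_{ji}\nabla_i,\qquad
\rho_\eta(X)=\sum_j\eta(\xi_X^j)\,Q_j+\iota(z)\,\eta(\varphi_X).
\label{eta}
\end{equation}
We have $[Q_j,\eta(y_l)]=\delta_{jl}$, and $Q_j$ commutes with $\iota(L)$. Since the
coordinates are \'etale, $[Q_j,\eta(u)]=\eta(\partial u/\partial y_j)$ for all
$u\in L[Y]$. As the $\nabla_i$ commute, $[Q_j,Q_l]$ is an $\hat F$-linear combination
of them. It commutes with all the $\eta(y_i)$, so it is zero. Therefore $\rho_\eta$
{\em is a Lie homomorphism for every such $\eta$}.

For $\eta=\iota$ it equals $\Phi\rho$. Its coefficients depend continuously on $\eta$
in the $t$-adic topology. So for all $\eta$ close enough to $\iota$,
\begin{equation}
\rho_\eta(X_k(t))=\rho_0(X_k)+O(t),
\label{close}
\end{equation}
and all coefficients of these series have degree at most one.

For the model (\ref{flag}), formula (\ref{eta}) gives a homomorphism for arbitrary
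central values of the $\lambda_k$ as well. Replace the series $\iota(y_j)$ and
$\iota(\lambda_k)$ by sufficiently long Laurent polynomial truncations. Then
(\ref{close}) still holds. The $\alpha_i^-$ are already Laurent polynomials, so the
resulting expansion is rational.

In general, let $P$ be the field of Puiseux series over $L_0^\alg$ which are algebraic
over $L_0(t)$. It is an algebraic closure of $\iota(L(t))$. Put $F=kP\subset\hat F$. We
claim that $\iota$ is a limit of points of $Y(F)$. Over $P$ the variety $Y$ is
birational to $G/H$, and $\iota$ is a generic point. So we may work on $G/H$.

Write $H=H_u\rtimes\Gamma$, with $H_u$ unipotent and $\Gamma$ reductive. After a
conjugation, $\Gamma$ is defined over $\C$. In characteristic zero every $H$-torsor over
a field reduces to $\Gamma$, so $\iota$ lifts to a point of $(G/\Gamma)(\hat F)$. The
orbits of $G(\hat F)$ on this set correspond to the kernel of
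$H^1(\hat F,\Gamma)\to H^1(\hat F,G)$. By (\ref{flo}), applied to $\Gamma$ and to $G$,
every orbit contains a $k$-point. So the lift is $\gamma\cdot q$, with
$\gamma\in G(\hat F)$ and $q\in(G/\Gamma)(k)$. The variety $G$ is covered by open
subsets of affine space, and $F$ is dense in $\hat F$. Hence $\gamma$ is a limit of
elements $\gamma'\in G(F)$. The images of the points $\gamma'\cdot q$ in $G/H$ prove the
claim.

Take $\eta\in Y(F)$ satisfying (\ref{close}). Only finitely many elements of $P$ occur
in (\ref{eta}). Their coefficients lie in a finite extension $L_1$ of $L_0$, and their
exponents have a common denominator. Taking the corresponding root of $t$ as the new
parameter, we obtain the required algebraic expansion. \fin

\noindent{\em Proof of theorem 1}. Necessity is proposition 2. Suppose that
$\ind g_0=\ind g$. In case (C), apply propositions 3, 4 and 6. In case (A), the same
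propositions give a rational expansion in $\D_0$, which is a Casimir extension by
proposition 5. In case (B), first apply propositions 4 and 5 to the contraction that
leads from a reductive algebra to $g$. They provide a complete and homogeneous model of
$g$. Now apply propositions 4, 5 and 6 to this model and the contraction $g\to g_0$.
Adjoining $L_1$ to the Casimir extension $\D_0$ gives again a Casimir extension. \fin

In case (A) the $X'_k$ are operators with coefficients in the commutative field
$E_0(t,z_0)$. The Jacobian of their symbols is rational in $t$ and equals $1$ at $t=0$.
So we may give $t$ any complex value outside a finite set, and the symbols remain
independent. Thus {\em if $g$ is reductive and $\ind g_0=\ind g$, the skew field $D(g)$
embeds in a Casimir extension of $D(g_0)$}.

\section{Examples}

\subsection{Quasi-simple algebras and other families}

The CK algebra $so_{\omega_1,\dots,\omega_N}(N+1)$ has generators $\Omega_{ab}$,
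$0\le a<b\le N$. Its non-zero brackets are, for $a<b<c$,
\begin{equation}
[\Omega_{ab},\Omega_{ac}]=\omega_{ab}\Omega_{bc},\quad
[\Omega_{ab},\Omega_{bc}]=-\Omega_{ac},\quad
[\Omega_{ac},\Omega_{bc}]=\omega_{bc}\Omega_{ab},
\end{equation}
where $\omega_{ab}=\omega_{a+1}\cdots\omega_b$. Given $I\subset\{1,\dots,N\}$, multiply
$\Omega_{ab}$ by one factor $t$ for each $i\in I$ with $a<i\le b$. This replaces
$\omega_i$ by $t^2\omega_i$ for $i\in I$, and so defines a contraction which sets those
constants to zero. The index is $[\frac{N+1}{2}]$ for all values of the constants
\cite[proposition 3]{HS}. Hence every CK algebra satisfies (B), and theorem 1 gives:

\stat{Corollary 7} Starting from any CK orthogonal algebra, any set of vanishing
constants $\omega_i$ can be made non-zero by an algebraic expansion in a Casimir
extension. If all the final constants are non-zero, the expansion can be chosen
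rational.

\medskip
This provides the expansions asked for in \cite{HS}, in every rank, together with those
between two non-simple members of the family.

The smallest case shows how the valuation works. The algebra $sl(2)$ has the model
$e=y^2\partial_y-\lambda y$, $f=-\partial_y$, $h=2y\partial_y-\lambda$. The basis
$(te,tf,t^2h)$ contracts it to the Heisenberg algebra $[X_1,X_2]=X_3$. The appropriate
magnification is $y=ta$, $\lambda=-z_0/t^2$. In the limit, $X_1=z_0a$,
$X_2=-\partial_a$ and $X_3=z_0$. We recover the familiar Dyson realization, in the form
\begin{equation}
X'_1=X_1-t^2X_1^2X_2X_3^{-2},\quad X'_2=X_2,\quad X'_3=X_3-2t^2X_1X_2X_3^{-1}.
\end{equation}

Other index computations in the literature now decide the existence of expansions. Let
$H$ be a reductive subgroup of a semisimple group $G$. The In\"on\"u--Wigner contraction
with respect to ${\rm Lie}\,H$ has index ${\rm rank}\,G+2c$, where $c$ is the minimal
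codimension of a Borel orbit in $G/H$ \cite{Pan}. So it {\em admits an expansion exactly
when $H$ is spherical}, that is, when $c=0$. This includes non-symmetric pairs such as
$G_2\subset SO(7)$, and it excludes the principal $so(3)$ in $sl(n)$ for $n\ge4$.
Parabolic contractions preserve the index \cite{PY1}, as do the periodic contractions
for which this is proved in \cite{PY2}. All of them have rational expansions.

\subsection{Expansions for 3+1 kinematical algebras}

The de Sitter, Poincar\'e, Newton--Hooke, Galilei and Carroll algebras \cite{BLL} are
CK algebras of index two. Every contraction between two of them can therefore be
reversed in a Casimir extension. The static algebra has index four, with invariants $H$,
${\bf P}^2$, ${\bf K}^2$ and ${\bf P}\cdot{\bf K}$. It admits no expansion to any of
them.

The method of \cite{HS3} reaches the Newton--Hooke algebras only from the centrally
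extended Galilei algebra. By theorem 1 no central extension is needed, and here the
formulas are short. In the Galilei algebra $[H,{\bf K}]=-{\bf P}$, $[H,{\bf P}]=0$, and
all components of ${\bf P}$ and ${\bf K}$ commute. Put
$$
s=\frac{{\bf P}\cdot{\bf K}}{{\bf P}^2},\qquad {\bf K}_\perp={\bf K}-s{\bf P},\qquad
u=\frac{1-\kappa s^2/4}{1+\kappa s^2/4},\qquad w=\frac{s}{1+\kappa s^2/4},
$$
so that $[H,s]=-1$ and $[H,{\bf K}_\perp]=0$. Keep the rotations unchanged, and define
\begin{equation}
H'=(1+\kappa s^2/4)H,\qquad {\bf P}'=u\,{\bf P}-\kappa w\,{\bf K}_\perp,\qquad
{\bf K}'=w\,{\bf P}+u\,{\bf K}_\perp .
\label{nh}
\end{equation}
Differentiation in $s$ gives $[H',w]=-u$ and $[H',u]=\kappa w$. Hence
$[H',{\bf K}']=-{\bf P}'$ and $[H',{\bf P}']=\kappa{\bf K}'$. These are the
Newton--Hooke relations for curvature $\kappa$, and (\ref{nh}) reduces to the Galilei
generators at $\kappa=0$.

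The denominator $1+\kappa s^2/4$ is not central, and such denominators cannot be avoided
in general. In (1+1) dimensions the Galilei algebra is the Heisenberg algebra. Adjoining
to its enveloping algebra only functions of the Casimir $P$ and of $\kappa$ gives the
first Weyl algebra over a field. Suppose that this contained a Newton--Hooke algebra.
Then $Q_\pm=P'\pm\sqrt{-\kappa}\,K'$ would be commuting non-zero eigenvectors of
${\rm ad}\,H'$ with opposite non-zero eigenvalues. The product $Q_+Q_-$ commutes with both
$H'$ and $Q_+$. A non-scalar element of the Weyl algebra has a commutative centralizer
\cite{Amitsur}, so $Q_+Q_-$ would be a non-zero scalar. Then $Q_+$ would be invertible,
hence scalar, which is impossible. This is why theorem 1 is formulated in skew fields.

\section{Concluding remarks}

The constancy of the number of Casimirs was offered in \cite{HS} as a justification of
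the name ``quasi-simple''. Theorem 1 shows that this property characterizes, among all
contractions of a semisimple algebra, those from which the algebra can be rebuilt. The
proof also gives a procedure: locate and magnify the relevant region of the flag variety,
remove the polar part of a potential, and truncate the change of variables.

Several refinements are not claimed here. We have worked over $\C$ and have imposed no
hermiticity conditions. The general construction need not fix the generators of a
subalgebra common to $g$ and $g_0$, although (\ref{nh}) fixes the rotations. In case (C)
we do not know whether a Casimir extension always suffices. Finally, when the index jumps
one may try to expand with the help of auxiliary canonical pairs. The rank argument of
proposition 2 shows that at least $(\ind g_0-\ind g)/2$ of them are required, and it would
be interesting to know when that number is enough.

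\begin{thebibliography}{99}
\bibitem{IW} E. In\"on\"u and E. P. Wigner, Proc. Natl. Acad. Sci. USA {\bf 39} (1953) 510.
\bibitem{Hermann} R. Hermann, {\em Lie Groups for Physicists}, Benjamin, 1966.
\bibitem{Gilmore} R. Gilmore, {\em Lie Groups, Lie Algebras, and Some of Their
Applications}, Wiley, 1974.
\bibitem{BHN} P. Bo\v zek, M. Havl\'\i\v cek and O. Navr\'atil, A new relationship between
Lie algebras of Poincar\'e and de Sitter groups, preprint, Charles University, 1985.
\bibitem{Weimar} E. Weimar, The range of validity of the Gell-Mann formula, Lett. Nuovo
Cimento {\bf 4} (1972) 43.
\bibitem{SS1} I. Salom and Dj. \v Sija\v cki, Validity of the Gell-Mann formula for
$sl(n,\mathbb R)$ and $su(n)$ algebras, arXiv:0912.3720.
\bibitem{WB} K. B. Wolf and C. P. Boyer, J. Math. Phys. {\bf 15} (1974) 2096.
\bibitem{SS2} I. Salom and Dj. \v Sija\v cki, Generalization of the Gell-Mann formula for
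$sl(n,\mathbb R)$ and $su(n)$ algebras, arXiv:1006.1224.
\bibitem{HS} F. J. Herranz and M. Santander, Casimir invariants for the complete family of
quasi-simple orthogonal algebras, arXiv:physics/9702032.
\bibitem{HS2} F. J. Herranz and M. Santander, 2+1 kinematical expansions: from Galilei to
de Sitter algebras, arXiv:math-ph/9902006.
\bibitem{HS3} F. J. Herranz and M. Santander, A new Lie algebra expansion method: Galilei
expansions to Poincar\'e and Newton--Hooke, arXiv:math-ph/9909005.
\bibitem{GK} I. M. Gel'fand and A. A. Kirillov, The structure of the Lie field connected
with a split semisimple Lie algebra, Funct. Anal. Appl. {\bf 3} (1969) 6.
\bibitem{Dix} J. Dixmier, {\em Enveloping Algebras}, North-Holland, 1977.
\bibitem{Conze} N. Conze, Alg\`ebres d'op\'erateurs diff\'erentiels et quotients des
alg\`ebres enveloppantes, Bull. Soc. Math. France {\bf 102} (1974) 379.
\bibitem{Florence} M. Florence, Points rationnels sur les espaces homog\`enes et leurs
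compactifications, Transform. Groups {\bf 11} (2006) 161.
\bibitem{Margaux} B. Margaux, Vanishing of Hochschild cohomology for affine group schemes
and rigidity of homomorphisms between algebraic groups, Doc. Math. {\bf 14} (2009) 653.
\bibitem{Pan} D. I. Panyushev, On the coadjoint representation of $\Z_2$-contractions of
reductive Lie algebras, Adv. Math. {\bf 213} (2007) 380.
\bibitem{PY1} D. I. Panyushev and O. S. Yakimova, Parabolic contractions of semisimple Lie
algebras and their invariants, Selecta Math. {\bf 19} (2013) 699.
\bibitem{PY2} D. I. Panyushev and O. S. Yakimova, Automorphisms of finite order, periodic
contractions, and Poisson-commutative subalgebras of $S(g)$, arXiv:2211.10664.
\bibitem{BLL} H. Bacry and J.-M. L\'evy-Leblond, Possible kinematics, J. Math. Phys.
{\bf 9} (1968) 1605.
\bibitem{Amitsur} S. A. Amitsur, Commutative linear differential operators, Pacific J.
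Math. {\bf 8} (1958) 1.
\end{thebibliography}

\end{document}
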